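# The sharp Lusin (N) theorem and the exact distortion of Hausdorff measures under Sobolev maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that all maps in $W^{1,n}$ with modulus of continuity $\omega$ satisfy Lusin's condition (N) if and only if $\int_0|\log\omega(r)/\log r|^n\,dr/r=\infty$. This follows from a necessary and sufficient criterion in terms of the rearrangement of the gradient. By the same method we characterize the pairs of gauges $(\varphi,\psi)$ for which the maps of an Orlicz–Sobolev space of continuous functions send $\mathcal H^\varphi$-null sets to $\mathcal H^\psi$-null sets. This answers both optimality questions of Cianchi, Korobkov and Kristensen. Their gauge is optimal in the supercritical range but not in general, and an optimal gauge need not exist.

## 1. Results

Throughout, $m\ge n\ge2$ and $n'=n/(n-1)$. Maps go from subsets of $\mathbb R^n$ to $\mathbb R^m$ and are continuous. Cubes are axis-parallel, and $\ell(Q)$ is the side of $Q$.

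A *Young function* is a convex $A:[0,\infty)\to[0,\infty)$ with $A(0)=0$ such that $b(t)=A(t)/t$ is an increasing homeomorphism of $(0,\infty)$. Every finite superlinear Young function in the usual sense has this form after a harmless change on a bounded interval. We write $u\in W^{1,A}$ if $u$ is weakly differentiable and $\int A(|\nabla u|/\lambda)<\infty$ for some $\lambda>0$. Put
$$a(t)=\frac{A(t)}{t^n},\qquad S(t_1,t_2)=\int_{t_1}^{t_2}b(s)^{-1/(n-1)}\,ds .$$

### 1.1. Lusin's condition

A map satisfies (N) if it sends Lebesgue null sets to $\mathcal H^n$-null sets. A *modulus* is a continuous, increasing, concave function $\omega$ with $\omega(0)=0$. A map *has modulus $\omega$* if $|u(x)-u(y)|\le C\omega(|x-y|)$ for some $C$.

Condition (N) can fail in $W^{1,n}$. It holds for Hölder continuous $W^{1,n}$ maps (Malý–Martio [MM]), and when $|\nabla u|\in L^{n,1}$ (Kauhanen–Koskela–Malý [KKM]).

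Koskela, Malý and Zürcher [KMZ] studied $A(t)=t^n\log^\lambda(e+t)$, $0\le\lambda<n-1$, with $\omega(r)=\exp(-c\log^\alpha(1/r))$. They proved (N) for $\alpha\ge(n-1-\lambda)/(n-1)$, gave counterexamples for $\alpha<(n-1-\lambda)/n$, and left the gap open. For $W^{1,n}$ itself, their positive result is the Hölder case.

Under the condition
$$\int_0\Big|\frac{\log\omega(r)}{\log r}\Big|^n\frac{dr}r=\infty,\tag{1}$$
the image of one particular null set, the boundary of a ball, was known to be null. This is due to Jones and Makarov [JM] for planar conformal maps, and to Kauranen and Koskela [KK] for $W^{1,n}$ maps with sufficiently regular $\omega$.

Our first theorem gives an exact criterion. A star denotes the nonincreasing rearrangement.

**Theorem A.** *Let $g:(0,1]\to(0,\infty)$ be nonincreasing with $g\in L^n$, and let $\omega$ be a modulus. Put*
$$I_g(r)=\int_r^1g(s^n)\,ds,\qquad \Theta=\liminf_{r\to0}\frac{I_g(r)}{\log(1/\omega(r))}.$$

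*(i) If $u\in W^{1,n}([0,1]^n;\mathbb R^m)$ has modulus $\omega$ and $|\nabla u|^*\le g$, then $\mathcal H^n_\infty(u(E))\le C(n,m)\Theta^n$ for every null set $E$. In particular, (N) holds if $\Theta=0$.*

*(ii) If $\Theta>0$, some such map sends a compact null set onto an $n$-dimensional cube.*

**Corollary B.** *Consider maps on $[0,1]^n$ with modulus $\omega$.*

*(a) Let $1<q\le n$. All such maps with $|\nabla u|\in L^{n,q}$ satisfy (N) if and only if $\int_0|\log\omega(r)/\log r|^q\,dr/r=\infty$. In particular, (1) is necessary and sufficient in $W^{1,n}$.*

*(b) Let $a$ be nondecreasing, and suppose that $V(t)=1+S(1,t)$ is unbounded. All such maps in $W^{1,A}$ satisfy (N) if and only if*
$$\int^\infty\Big(\frac{|\log\omega(1/t)|}{V(t)}\Big)^n dV(t)=\infty .$$

Thus the exact range in the problem of [KMZ] is $\alpha\ge(n-1-\lambda)/n$. The boundary theorems of [JM] and [KK] quoted above follow from (a) by reflection.

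### 1.2. Hausdorff measures

A *gauge* is an increasing homeomorphism $\varphi$ of $[0,\infty)$ such that $\varphi(r)/r^n$ is nonincreasing. This is the normalization used in [CKK]. Gauges are compared only near $0$.

In this subsection we assume $S(1,\infty)<\infty$, which is the condition for $W^{1,A}$ to embed into the continuous functions. It implies $a(t)\to\infty$, because $a(t)^{-1/(n-1)}\le2S(t/2,t)$.

Fix $A$ and $\varphi$. Call a gauge $\psi$ *admissible* if
$$\mathcal H^\varphi(E)=0\ \Longrightarrow\ \mathcal H^\psi(u(E))=0$$
for all open $\Omega\subset\mathbb R^n$, all $u\in W^{1,A}_{\rm loc}(\Omega;\mathbb R^m)$ and all $E\subset\Omega$. Call an admissible $\psi$ *best* if every admissible gauge is $O(\psi)$.

Extending Kaufman [Kau] and Rajala–Zapadinskaya–Zürcher [RZZ], Cianchi, Korobkov and Kristensen [CKK] proved that
$$\psi_{\rm CKK}=\varphi\circ J^{-1},\qquad J(r)=rB^{-1}(\varphi(r)/r^n),$$
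is admissible. Here $B$ is the Young conjugate of $t^{n'}\int_t^\infty\widetilde A(s)s^{-1-n'}ds$, and $\widetilde A$ is the conjugate of $A$. The function $A$ dominates $B$. The two are equivalent near infinity exactly when the lower Matuszewska–Orlicz index satisfies $i_\infty(A)>n$; see [CKK, §2.2].

In two model cases where $\psi_{\rm CKK}(s)\asymp s^\sigma$, they gave counterexamples for $s^\sigma\log^\gamma(1/s)$ with $\gamma>1+\sigma$. They asked [CKK, §6] whether this restriction on $\gamma$ can be removed, and whether $\psi_{\rm CKK}$ is best for all $A$ and $\varphi$.

We determine all admissible gauges. Put $\tau(r)=A^{-1}(\varphi(r)/r^n)$, a nonincreasing function.

**Theorem C.** *The following are equivalent.*

*(C1) The gauge $\psi$ is admissible.*

*(C2) There are $K\ge1$ and $r_0>0$ such that, whenever*
$$0<r\le r_0,\qquad t\ge\tau(r),\qquad 0<\rho\le H:=\psi^{-1}(K\varphi(r)),$$
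*we have*
$$\psi(\rho)\le Ka(t)\rho^n\qquad\text{or}\qquad S(\tau(r),t)^{1/n'}\le K\int_\rho^H\frac{ds}{\psi(s)^{1/n}}.\tag{2}$$

*(C3) There are $C,\mathcal E_0>0$ such that, for every closed cube $P$ and every continuous $u\in W^{1,1}(P;\mathbb R^m)$,*
$$\mathcal H^\psi_\infty(u(P))\le C\Big(\varphi(\ell(P))+\int_PA(|\nabla u|)\Big)$$
*whenever the bracket is at most $\mathcal E_0$.*

Define
$$a_*(t)=\inf_{s\ge t}a(s),\qquad J_*(r)=\Big(\frac{\varphi(r)}{a_*(\tau(r))}\Big)^{1/n},\qquad\psi_*=\varphi\circ J_*^{-1}.$$
Then $\psi_*$ is a gauge, since $\psi_*(s)/s^n=a_*(\tau(J_*^{-1}(s)))$. If $a$ is nondecreasing, then $J_*(r)=r\tau(r)$.

**Theorem D.**

*(a) Every admissible gauge is $O(\psi_*)$. A best gauge exists if and only if $\psi_*$ is admissible. Hence $\psi_{\rm CKK}$ is best if and only if $\psi_{\rm CKK}\asymp\psi_*$.*

*(b) If $i_\infty(A)>n$, then $\psi_{\rm CKK}$ is best for every $\varphi$. If $a$ is nondecreasing and $\varphi(r)=r^\alpha$ with $0<\alpha<n$, it is best only if $i_\infty(A)>n$.*

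*In (c) and (d), let $A(t)=t^n\log^q(e+t)$ with $q>n-1$.*

*(c) For $\varphi(r)=r^\alpha$ with $0<\alpha<n$, the best gauge is $s^n\log^q(1/s)$.*

*(d) For $\varphi(r)\asymp\log^{-\nu}(1/r)$ with $\nu>0$, there is no best gauge. With $\sigma=n\nu/(\nu+q-n+1)$, the gauge $s^\sigma\log^\gamma(1/s)$ is admissible if and only if $\gamma\le0$.*

In (c), the exponent obtained in [CKK] is $q-n+1$. The exponent $q$ was obtained in [RZZ] under the additional assumption that the map is monotone. Parts (b) and (d) replace the threshold $1+\sigma$ by $0$ in both model cases.

**Method.** We use chains of cube averages with $\ell^n$-summable steps, as [KK] does with Whitney cubes. Our cubes come instead from a Calderón–Zygmund decomposition of the gradient, so no geometry of the null set is needed. The main new step is to average the chains against a Frostman measure *before* applying Hölder's inequality (Lemma 2). The counterexamples refine the Cesari-type constructions of [MM] and [KMZ].

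## 2. Averaging along a Calderón–Zygmund tree

Let $P$ be a closed cube and let $u\in W^{1,1}(P;\mathbb R^m)$ be continuous. Dyadic subcubes are taken half-open, except along $\partial P$, so that each generation partitions $P$. Write $u_Q$ for the mean of $u$ on $Q$.

Fix $0<t_0\le t_1\le\cdots\to\infty$. Let $\mathcal F_0=\{P\}$. For $i\ge1$, let $\mathcal F_i$ consist of the maximal dyadic cubes on which the mean of $|\nabla u|$ exceeds $t_{i-1}$. Each cube of $\mathcal F_{i+1}$ lies in a cube of $\mathcal F_i$. Let $\Omega_i=\bigcup\mathcal F_i$.

For $x\in Q\in\mathcal F_i$ put
$$D_i(x)=|u(x)-u_Q|,\qquad d_i(x)=d_Q=C_0\,t_i^{1/n'}\Big(\int_Q|\nabla u|\Big)^{1/n}.$$
Off $\Omega_i$ put $D_i=d_i=0$. Finally let
$$R_i=\Big(\sum_{Q\in\mathcal F_i}d_Q^n\Big)^{1/n}=C_0\,t_i^{1/n'}\Big(\int_{\Omega_i}|\nabla u|\Big)^{1/n}.$$

**Lemma 1.** *For a suitable $C_0=C_0(n,m)$ we have $|D_i-D_{i+1}|\le d_i$ and $D_i\to0$. At a point where $D_i>2d_i$, we have $D_{i+1}>D_i/2$ and, for every gauge $\psi$,*
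$$\int_{D_{i+1}}^{D_i}\psi^{-1/n}\le2d_i\,\psi(D_i)^{-1/n}.\tag{3}$$
*The integral is signed.*

*Proof.* Let $x\in Q\in\mathcal F_i$. Consider the dyadic cubes $R$ with $x\in R\subset Q$ that lie in no cube of $\mathcal F_{i+1}$. The mean of $|\nabla u|$ on each is at most $t_i$. By Poincaré's inequality, a child $R'$ of $R$ satisfies
$$|u_R-u_{R'}|\le C\min\Big\{t_i\ell(R),\ \ell(R)^{1-n}\int_Q|\nabla u|\Big\}.$$
Split the sum over $R$ where the two terms agree, as in Hedberg's inequality. The two geometric series have sum at most $d_Q$. The chain of means ends at the mean over the cube of $\mathcal F_{i+1}$ containing $x$, or converges to $u(x)$ if there is no such cube. Hence $|D_i-D_{i+1}|\le d_i$.

Cubes of $\mathcal F_i$ have volume at most $\|\nabla u\|_1/t_{i-1}$, so $D_i\to0$. Inequality (3) follows from $\psi(s/2)\ge2^{-n}\psi(s)$. ∎

Call a finite Borel measure $\mu$ on $P$ a *$\psi$-measure* if
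$$\mu\{x:|u(x)-y|\le s\}\le\psi(s)\qquad(y\in\mathbb R^m,\ s\ge0).$$
Every Borel set $Z\subset P$ carries a $\psi$-measure with
$$\mu(Z)\ge c(n,m)\,\mathcal H^\psi_\infty(u(Z)).\tag{4}$$
Indeed, Frostman's lemma for analytic sets ([Ca, Ch. II], [BP, Appendix B]) gives a measure on $u(Z)$ of this mass that assigns at most $\psi(s)$ to each ball of radius $s$. Lift it by a universally measurable right inverse of $u|_Z$, which exists by the Jankov–von Neumann theorem [Ke, 18.1].

**Lemma 2.** *If $\mu$ is a $\psi$-measure, then for every Borel set $X\subset P$,*
$$\int_{X\cap\Omega_i}d_i\,\psi(D_i)^{-1/n}\,d\mu\le n'R_i\,\mu(X)^{1/n'}.$$

*Proof.* In a cube $Q\in\mathcal F_i$, the set where $\psi(D_i)^{-1/n}>\lambda$ has measure at most $\lambda^{-n}$. Therefore
$$\int_{X\cap Q}\psi(D_i)^{-1/n}d\mu\le\int_0^\infty\min\{\mu(X\cap Q),\lambda^{-n}\}\,d\lambda=n'\mu(X\cap Q)^{1/n'}.$$
Multiply by $d_Q$, sum over $Q$, and apply Hölder's inequality. ∎

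## 3. A Cantor construction

Suppose we are given positive numbers $t_i,L_i,H_j$ with $L_{i+1}\le L_i/2$ and $H_{j+1}\le H_j/2$. Put
$$p_i=t_iL_i,\qquad w_j=2^jH_j .$$
Suppose also that $0=i_0<i_1<\cdots$ is a finite or infinite sequence with
$$\sum_{i_j\le i<i_{j+1}}p_i\ge w_j.\tag{5}$$

*Target cubes.* Generation $0$ is the cube of side $H_0$ centred at $0$. A cube of generation $j$ has $2^n$ children of side $H_{j+1}$, concentric with its dyadic children.

*Source cubes.* Generation $0$ is the cube of side $L_0$ centred at $0$. A cube of generation $j$ has side $2^{-j}L_{i_j}$. Its $2^n$ children have side $2^{-j-1}L_{i_{j+1}}$ and are concentric with its dyadic children.

All these cubes are closed. Match the two trees in the natural way.

Let $R$ be a dyadic child of a source cube of generation $j$. For $i_j\le i<i_{j+1}$, the *$i$-shell* of $R$ is the region between the concentric cubes of sides $2^{-j-1}L_i$ and $2^{-j-1}L_{i+1}$. Let $\eta_R$ be the Lipschitz function that vanishes outside $R$, equals $1$ on the source child inside $R$, and increases across the $i$-shell by
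$$p_i\Big/\sum_{i_j\le k<i_{j+1}}p_k,$$
affinely in the sup-distance to the centre.

Set $v_0=0$ and $v_{j+1}=v_j+\sum_R\xi_R\eta_R$. Here $\xi_R$ is the vector from the centre of the matching target parent to the centre of the matching target child, so $|\xi_R|=\sqrt nH_j/4$. An $i$-shell has width at least $2^{-j-3}L_i$. Using (5), we obtain:

* **(P1)** On each source cube of generation $j$, the map $v_j$ is constant and equals the centre of the matching target cube. Also $|v_k-v_j|\le\sqrt nH_j$ for $k\ge j$.
* **(P2)** On the $i$-shells with $i<i_j$ we have $|\nabla v_j|\le2\sqrt n\,t_i$. Elsewhere $\nabla v_j=0$ almost everywhere. The $i$-shells have total volume $L_i^n-L_{i+1}^n$.

## 4. Lusin's condition

### Proof of Theorem A(i)

We may assume that $g$ is unbounded, since otherwise $u$ is Lipschitz. Let $g^{**}(s)=s^{-1}\int_0^sg$, and apply Section 2 with $P=[0,1]^n$ and $t_i=g^{**}(2^{-ni})$.

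If $i\ge1$ and $\Omega_i\ne\emptyset$, the mean of $|\nabla u|$ on $\Omega_i$ exceeds $t_{i-1}$ and is at most $g^{**}(|\Omega_i|)$. Hence
$$|\Omega_i|\le2^{-n(i-1)},\qquad \int_{\Omega_i}|\nabla u|\le2^{-n(i-1)}t_{i-1},\qquad R_i\le C2^{-i}t_i .$$
By Hardy's inequality, $\sum R_i^n\le C\int_0^1(g^{**})^n<\infty$. Integration by parts gives
$$\int_r^1g^{**}(s^n)\,ds\le n'I_g(r)+\frac{r\,g^{**}(r^n)}{n-1}\le n'I_g(r)+\|g\|_n .$$
Since $t_{i+1}\le2^nt_i$, it follows that
$$\sum_{k\le i}R_k\le C(n,m)\,I_g(2^{-i})+O(1).\tag{6}$$

If $x\notin\Omega_{i+1}$, then $|u(x)-u_R|\le Ct_i\ell(R)$ for every dyadic cube $R\ni x$. Covering $E$ by dyadic cubes of small total volume shows that $\mathcal H^n(u(E\setminus\Omega_{i+1}))=0$. It therefore suffices to estimate the content of $u(Z)$, where $Z=\bigcap\Omega_i$.

Take $\mu$ on $Z$ as in (4), with $\psi(s)=s^n$, and assume $\mu(Z)>0$. We have
$$\sum_i\mu\{D_i\le2d_i\}\le2^n\sum_iR_i^n<\infty .$$
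By the Borel–Cantelli lemma there are an index $k_0$ and a Borel set $X\subset Z$, with $\mu(X)\ge\mu(Z)/2$, on which $D_k>2d_k$ for all $k\ge k_0$ and $D_{k_0}$ is bounded away from zero.

Cubes of $\mathcal F_{i+1}$ have side at most $2^{-i}$, so $D_{i+1}\le C\omega(2^{-i})$. Summing (3), we find that uniformly on $X$,
$$\log\frac1{\omega(2^{-i})}-O(1)\le\log\frac{D_{k_0}}{D_{i+1}}\le2\sum_{k=k_0}^i\frac{d_k}{D_k}.$$
Integrate over $X$, and use Lemma 2 and (6):
$$\mu(X)^{1/n}\log\frac1{\omega(2^{-i})}\le C(n,m)\,I_g(2^{-i})+O(1).$$
Since $\omega(r/2)\ge\omega(r)/2$, the same inequality holds with any small $r$ in place of $2^{-i}$. Thus $\mu(X)^{1/n}\le C\Theta$, and (4) completes the proof. ∎

### Proof of Theorem A(ii)

Choose $\theta>0$ with $I_g(r)\ge\theta\log(1/\omega(r))$ for small $r$, and put $\varepsilon=(\theta\log2)/3$. In Section 3 take
$$t_i=g(2^{-ni}),\qquad L_i=2^{-i},\qquad H_j=\varepsilon2^{-j}.$$
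Then $w_j=\varepsilon$, and $p_i\to0$ because $g\in L^n$. Also $\sum_{k\le i}p_k\ge I_g(2^{-i})\to\infty$. Choose each $i_{j+1}$ minimal subject to (5). Then $\sum_{k<i_{j+1}}p_k\le2\varepsilon j+O(1)$.

By (P1) and (P2), the maps $v_j$ converge uniformly to a map $v\in W^{1,n}$. Let $E$ be the set of points lying in a source cube of every generation. It is compact and null. The target cubes of each generation tile the initial target cube, so $v(E)$ is that cube.

By (P2), the set $\{|\nabla v|>2\sqrt n\,t_i\}$ has measure at most $2^{-n(i+1)}$. Hence $|\nabla v|^*\le2\sqrt n\,g$.

It remains to check the modulus. For $i_j\le i<i_{j+1}$ put $\delta_i=2^{-i-j}$, so that $\delta_i/4\le\delta_{i+1}<\delta_i$. If $|x-y|\le\delta_i$, comparison with $v_j$ gives
$$|v(x)-v(y)|\le Ct_i\delta_i+C2^{-j}\le C2^{-j}.$$
On the other hand,
$$\theta\log\frac1{\omega(\delta_i)}\le\sum_{k\le i+j}p_k+O(1)\le3\varepsilon j+O(1).$$
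Thus $2^{-j}\le C\omega(\delta_i)\le4C\omega(\delta_{i+1})$, and $v$ has modulus $\omega$. A translate of $v/(2\sqrt n)$ is the required map. ∎

### Proof of Corollary B

For $x\ge0$ put
$$h(x)=\log^+\frac1{\omega(e^{-x})},\qquad f(x)=e^{-x}g(e^{-nx}),\qquad F(x)=\int_0^xf=I_g(e^{-x}).$$
Then $\Theta>0$ means that $h\le CF$ for large $x$. If a map $u$ fails (N), this holds with $g=\max\{1,|\nabla u|^*\}$, by Theorem A(i).

(a) For nonincreasing $g$, we have $g\in L^{n,q}$ exactly when $f\in L^q(0,\infty)$. So failure of (N) and Hardy's inequality give $\int_1^\infty(h(x)/x)^qdx<\infty$.

Conversely, suppose that this integral converges, and define
$$f(x)=\int_0^\infty\frac{h(y)\,dy}{(2+x+y)^2}.$$
Hilbert's inequality, applied to $h(y)/(2+y)$, gives $f\in L^q$. Since $-f\le f'\le0$, the corresponding $g$ is nonincreasing, and $g\in L^{n,q}\subset L^n$. Moreover $F(x)\ge xf(x)\ge xh(x)/(2+2x)$. Now apply Theorem A(ii).

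(b) Let $U(x)=V(e^x)$. Its derivative $w(x)=a(e^x)^{-1/(n-1)}$ is nonincreasing. Suppose that (N) fails. After multiplying the map by a constant,
$$n\int_0^\infty f^n\,a(e^xf)\,dx=\int_0^1A(g)<\infty .$$
Put $f_1=f\mathbf 1_{\{f\ge e^{-x/2}\}}$. Then $\int f_1^nw(x/2)^{1-n}dx<\infty$ and $h(x)\le C\int_0^xf_1+C$. Apply Hardy's inequality in the variable $\int_0^xw(y/2)\,dy$. This variable is at most $2U(x)$, and $w(x/2)\ge w(x)$. We obtain $\int(h/U)^n\,dU<\infty$.

Conversely, suppose that this integral converges. Put $\tilde h=h\circ U^{-1}$. Monotonicity gives $\tilde h(s)=o(s)$. Define
$$f(x)=\frac{w(x)\,\tilde h(2U(x))}{U(x)},\qquad g_0(e^{-nx})=e^xf(x).$$
Then $f\to0$ and $\int f^nw^{1-n}<\infty$, so $\int_0^1A(g_0)<\infty$. For large $x$,
$$I_{g_0}(e^{-x})=\int_1^{U(x)}\tilde h(2s)\frac{ds}s\ge h(x)\log2 .$$
Let $g=\max\{1,g_0^*\}$. The Hardy–Littlewood rearrangement inequality, with the weight $\max\{s,r^n\}^{-1/n'}$, gives $I_g(r)\ge I_{g_0}(r)-\|g_0\|_n$. Apply Theorem A(ii). ∎

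## 5. Theorem C: sufficiency

### (C2) implies (C3)

Applying the result to $u/2$, it suffices to prove the estimate with
$$\mathcal E=\varphi(\ell(P))+\int_PA(2|\nabla u|)\le\varphi(r_0).$$
By (4), we must show that $\mu(P)\le C\mathcal E$ for every $\psi$-measure $\mu$. Constants may depend on $n,m,K$.

Define $r$ by $\varphi(r)=\mathcal E$, and put $H=\psi^{-1}(K\mathcal E)$. Use the tree of Section 2 with
$$A(t_0)|P|=\mathcal E,\qquad b(t_i)=4^{ni}b(t_0).$$
Since $r\ge\ell(P)$, we have $t_0\ge\tau(r)$.

**Step 1: energy.** Put $e_i=a(t_i)R_i^n=C_0^n\,b(t_i)\int_{\Omega_i}|\nabla u|$. Jensen's inequality gives $\int_P|\nabla u|\le t_0|P|$, so $e_0\le C\mathcal E$. For $i\ge1$, the definition of $\mathcal F_i$ gives
$$\int_{\Omega_i}|\nabla u|\le2\int_{\{2|\nabla u|>t_{i-1}\}}|\nabla u| .$$
Also $\sum_{i\ge1:\,t_{i-1}<s}b(t_i)\le Cb(s)$. Consequently
$$\sum_ie_i\le C\mathcal E.\tag{7}$$

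**Step 2: the discrete criterion.** Put
$$\sigma_i=a(t_i)^{-1/(n-1)}=t_i\,b(t_i)^{-1/(n-1)},\qquad s_i=\sum_{k\le i}\sigma_k .$$
Thus $R_i=e_i^{1/n}\sigma_i^{1/n'}$. We have
$$\sigma_i-4^{-n'}\sigma_{i-1}=(t_i-t_{i-1})\,b(t_i)^{-1/(n-1)}\le S(t_{i-1},t_i).$$
Summing gives $s_i\le C(\sigma_0+S(t_0,t_i))$. In particular $s_\infty<\infty$.

Call $\rho>0$ *$i$-large* if $\psi(\rho)\le Ka(t_i)\rho^n$, and *$i$-small* otherwise. Any positive number below an $i$-small number is $i$-small.

Take $\rho=H$ in (2). For $t>\tau(r)$ the second alternative fails. By continuity,
$$\psi(H)\le Ka(t)H^n\qquad\text{for all }t\ge\tau(r).\tag{8}$$
So $H$ is $i$-large for every $i$, and
$$\sigma_0^{1/n'}\le K^{1/n}H\psi(H)^{-1/n}\le C\int_H^{2H}\psi^{-1/n}.$$
Together with (2), this yields
$$s_i^{1/n'}\le C\int_\rho^{2H}\psi^{-1/n}\qquad\text{whenever $\rho$ is $i$-small.}\tag{9}$$

Inequality (9) also holds with $i=\infty$ and $\rho=0$. This is trivial if the integral diverges. Otherwise $\psi(\rho)/\rho^n\to\infty$ as $\rho\to0$, so $i$-small numbers exist for every $i$, and we let $i\to\infty$.

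**Step 3: stopping.** Discard the set $\{D_0\le2H\}$, whose measure is at most $\psi(2H)\le C\mathcal E$. For every $i$ and every $Q\in\mathcal F_i$ such that $2d_Q$ is $i$-large, discard also $\{x\in Q:D_i(x)\le2d_Q\}$. By (7), these sets have total measure at most
$$\sum\psi(2d_Q)\le2^nK\sum_ie_i\le C\mathcal E .$$

Let $X$ be the remaining set. For $x\in X$, let $k(x)\in\{0,1,\dots,\infty\}$ be the first index $k$ with $D_k(x)\le2d_k(x)$.

If $k=k(x)$ is finite, then $D_k(x)>0$ by Lemma 1. Since $x$ was not discarded, $2d_k(x)$ is $k$-small, and hence so is $D_k(x)$. If $k(x)=\infty$, recall that $D_i(x)\to0$. In both cases, (9), (3) and $D_0(x)>2H$ give
$$s_{k(x)}^{1/n'}\le C\sum_{i<k(x)}d_i(x)\,\psi(D_i(x))^{-1/n}.\tag{10}$$

**Step 4: averaging.** For $j\in\mathbb Z$ let
$$X_j=\{x\in X:2^j\le s_{k(x)}<2^{j+1}\},\qquad G_j=\sum_{i:\ 2^j\le s_i<2^{j+1}}e_i .$$
The sum of the $\sigma_i$ over the indices defining $G_j$ is at most $2^{j+1}$. Integrate (10) over $X_j$, and apply Lemma 2 and Hölder's inequality:
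$$2^{j/n'}\mu(X_j)\le C\mu(X_j)^{1/n'}\sum_{i:\ s_i<2^{j+1}}e_i^{1/n}\sigma_i^{1/n'}\le C\mu(X_j)^{1/n'}\sum_{l\le j}2^{l/n'}G_l^{1/n}.$$
Thus $\mu(X_j)^{1/n}\le C\sum_{l\le j}2^{(l-j)/n'}G_l^{1/n}$. Young's convolution inequality in $\ell^n(\mathbb Z)$ and (7) give
$$\mu(X)=\sum_j\mu(X_j)\le C\sum_lG_l\le C\mathcal E .\qquad∎$$

### (C3) implies (C1)

We may assume that $E$ is relatively compact in $\Omega$. After multiplying $u$ by a constant, $A(|\nabla u|)$ is integrable near $\overline E$. Cover $E$ by nonoverlapping dyadic cubes $P$ with $\sum\varphi(\ell(P))$ arbitrarily small. Their total volume is then small, because $\varphi(r)\ge\varphi(1)r^n$ for $r\le1$. Hence $\sum\int_PA(|\nabla u|)$ is small as well. Summing (C3) gives $\mathcal H^\psi_\infty(u(E))=0$, and so $\mathcal H^\psi(u(E))=0$. ∎

## 6. Theorem C: necessity

**Lemma 3.** *There are constants $K_0,C_1$, depending only on $n$, with the following property. Let $K\ge K_0$, and suppose that both alternatives in (2) fail for some $r,t,\rho$ as there. Put*
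$$\mathcal E=\varphi(r),\qquad M=K\mathcal E,\qquad H_j=\psi^{-1}(2^{-nj}M).$$
*Then there are $N\ge0$ and a Lipschitz map $v:\mathbb R^n\to\mathbb R^n$ such that:*

* *$v$ vanishes outside the cube of side $C_1r$ centred at $0$;*
* *$|v|\le C_1H$ and $\int A(|\nabla v|/C_1)\le C_1\mathcal E$;*
* *$v$ maps $2^{nN}$ disjoint congruent closed cubes homothetically onto the target cubes of generation $N$ associated with $(H_j)$.*

*Proof.* Note that $H_0=H$ and $H_{j+1}\le H_j/2$. Write $\tau=\tau(r)$. Necessarily $t>\tau$.

Define $\hat t_i$ by $b(\hat t_i)=4^{ni}b(\tau)$, and let $k\ge1$ be least with $\hat t_k\ge t$. For $0\le i\le k+1$ put
$$t_i=\min\{\hat t_i,t\},\qquad\beta_i=b(\hat t_i)^{-1/(n-1)},\qquad T=\sum_{i\le k}t_i\beta_i .$$
Since $S(t_{i-1},t_i)\le t_i\beta_{i-1}=4^{n'}t_i\beta_i$, we have $S(\tau,t)\le CT$. Set
$$L_i=\Big(\frac{\mathcal E}T\Big)^{1/n}\beta_i+2^{k+1-i}\Big(\frac{\mathcal E}{A(t)}\Big)^{1/n}.$$
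Then $L_{i+1}\le L_i/2$. The inequalities $A(t_i)\beta_i^n\le t_i\beta_i$ and $A(t_i)\le4^{n(i-k+1)}A(t)$ give
$$\sum_{i\le k+1}A(t_i)L_i^n\le C\mathcal E.\tag{11}$$
In particular $L_0\le Cr$, because $A(t_0)r^n=\mathcal E$. With $p_i=t_iL_i$ we also have
$$\sum_{i\le k}p_i\ge\mathcal E^{1/n}T^{1/n'},\qquad p_{k+1}\ge(\mathcal E/a(t))^{1/n}.$$

Now $w_j=2^jH_j=M^{1/n}H_j\psi(H_j)^{-1/n}$. Let $j_*$ be least with $H_{j_*}\le2\rho$. The intervals $(H_j/2,H_j)$ with $j<j_*$ are disjoint and lie in $(\rho,H)$. Failure of the second alternative therefore gives, if $K_0$ is large,
$$\sum_{j<j_*}w_j\le2M^{1/n}\int_\rho^H\psi^{-1/n}\le CK^{-1/n'}\mathcal E^{1/n}T^{1/n'}\le\frac12\sum_{i\le k}p_i.\tag{12}$$
Failure of the first alternative gives
$$w_{j_*}\le2M^{1/n}\rho\,\psi(\rho)^{-1/n}\le2p_{k+1}.\tag{13}$$

Starting from $i_0=0$, we choose indices $i_j\le k+1$ satisfying $\sum_{i<i_j}p_i\le2\sum_{l<j}w_l$. Given $i_j$, stop and put $N=j$ if $w_j\le2p_i$ for some $i\in[i_j,k+1]$.

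Otherwise $j<j_*$, by (13). All remaining $p_i$ are less than $w_j/2$, and (12) gives $\sum_{i_j\le i\le k}p_i\ge2w_j$. The minimal $i_{j+1}$ satisfying (5) is thus at most $k+1$, and its block has sum at most $2w_j$. So the procedure continues, and it stops with $N\le j_*$.

Take the map $v_N$ of Section 3 and an index $i\in[i_N,k+1]$ with $w_N\le2p_i$. Put $\lambda=2^{-N}L_i$. Fix a Lipschitz cutoff $\chi$ that equals $1$ on $[-\frac14,\frac14]^n$ and vanishes off $(-\frac12,\frac12)^n$. Define
$$v(x)=v_N(x)+\sum_z2H_N\,\frac{x-z}\lambda\,\chi\Big(\frac{x-z}\lambda\Big),$$
where $z$ runs over the centres of the source cubes of generation $N$.

The added terms are supported in those cubes, where $v_N$ is constant. Their supports have total volume at most $L_i^n$, and their gradients are at most $Cw_N/L_i\le Ct_i$. The energy bound now follows from (P2) and (11). By (P1), the cube of side $\lambda/2$ centred at $z$ is mapped homothetically onto the matching target cube. ∎

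### (C1) implies (C2)

Suppose that (C2) fails. Then for each $K\ge K_0$, Lemma 3 applies with arbitrarily small $r$. Since $a_*(\tau(1))>0$, failure of the first alternative for arbitrarily large $K$ implies
$$\psi(s)/s^n\to\infty\qquad(s\to0).\tag{14}$$

We construct Lipschitz maps $u_l:\mathbb R^n\to\mathbb R^n$ and decreasing compact sets $E_l,F_l$ with these properties:

* $E_l$ is a union of $q_l$ disjoint congruent cubes;
* $F_l$ is a union of $q_l$ nonoverlapping cubes of side $\Lambda_l$, where $1/q_l\le\psi(\Lambda_l)$;
* $u_l$ maps the cubes of $E_l$ homothetically onto those of $F_l$.

Start with $u_0=\mathrm{id}$ and a cube $E_0=F_0$ of side $\psi^{-1}(1)$.

**The inductive step.** Given stage $l$, we apply Lemma 3, choosing first $K$ large and then $r$ small. We require $r\le1$ and $M\le1/q_l$. Let $p=\lceil(q_lM)^{-1/n}\rceil$, and divide every cube of $E_l$ and $F_l$ into $p^n$ congruent *cells*. On each side the number of cells satisfies
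$$1/M\le q_lp^n\le2^n/M .$$

All cells have side at least $c_lM^{1/n}$, where $c_l>0$ depends only on stage $l$. We have $r^n/M\le1/(K\varphi(1))$. So for large $K$ the source cells have side greater than $2C_1r$. With $K$ fixed, (14) gives $H=o(M^{1/n})$ as $r\to0$. So for small $r$ the target cells have side at least $H$.

For the centre $z$ of a source cell, let $P_z\subset P_z'$ be the cubes of sides $C_1r$ and $2C_1r$ centred at $z$. Let $\pi$ be a $C(n)$-Lipschitz map that is the identity off $\bigcup P'_z$, maps each $P_z'$ into itself, and collapses $P_z$ to $z$. Put
$$u_{l+1}=u_l\circ\pi+\sum_zv(\cdot-z).$$
Let $E_{l+1}$ be the union of the translates, by the points $z$, of the cubes given by Lemma 3. Let $F_{l+1}=u_{l+1}(E_{l+1})$. Each target cell then contains a centred copy of the target cubes of generation $N$. Thus $\Lambda_{l+1}=H_N$ and $1/q_{l+1}\le2^{-nN}M=\psi(H_N)$, as required.

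On $P_z$ we have $\nabla u_{l+1}=\nabla v(\cdot-z)$. Hence, in passing from $u_l$ to $u_{l+1}$, the integral $\int_{E_0}A(|\nabla u_l|/C_1)$ increases by at most
$$\frac{2^n}M\Big(C_1\varphi(r)+Cr^nA(C\operatorname{Lip}u_l)\Big)\le\frac{C(l)}K,$$
where $C(l)$ does not depend on $K$ or $r$. Furthermore,
$$\mathcal H^\varphi_\infty(E_{l+1})\le\frac{C\varphi(r)}M=\frac CK,\qquad\|u_{l+1}-u_l\|_\infty\le C(H+r\operatorname{Lip}u_l).$$
Choose $K$, and then $r$, so that these three bounds and $H$ are all at most $2^{-l}$.

**The limit.** The maps $u_l$ converge uniformly to a map $u$ that is the identity off $E_0$. Since $A$ is convex and superlinear, weak compactness and lower semicontinuity give $u\in W^{1,A}_{\rm loc}$. The compact set $E=\bigcap E_l$ is $\mathcal H^\varphi$-null. By compactness, $u(E)\supset F:=\bigcap F_l$.

Let $\mu_k$ be normalized Lebesgue measure on $F_k$. Let $k>l$, and let $U$ be an open ball of radius $s\in[\Lambda_{l+1},\Lambda_l]$. With the parameters of the step from $l$ to $l+1$, there are three cases.

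* If $\Lambda_l/p\le s\le\Lambda_l$, counting cells gives $\mu_k(U)\le Cq_l^{-1}(s/\Lambda_l)^n\le C\psi(s)$.
* If $H\le s\le\Lambda_l/p$, then $U$ meets at most $C$ cells. So $\mu_k(U)\le CM\le C\psi(s)$.
* If $H_{j+1}\le s\le H_j$ with $j<N$, then $U$ meets at most $C$ target cubes of generation $j$. So $\mu_k(U)\le C2^{-nj}M\le C\psi(s)$.

Here $C$ depends only on $n$. A weak limit point of $(\mu_k)$ is a probability measure on $F$ with the same bounds. The mass distribution principle gives $\mathcal H^\psi(u(E))>0$, so $\psi$ is not admissible. ∎

## 7. Proof of Theorem D

**(a)** Let $\psi$ be admissible. Inequality (8) and $\psi(H)=K\varphi(r)$ give $H\ge J_*(r)$. Hence $\psi(J_*(r))\le K\varphi(r)$, that is, $\psi=O(\psi_*)$.

It remains to show that a best gauge $\Psi$ satisfies $\psi_*=O(\Psi)$. If $\psi_*(s)/s^n$ is bounded, the first alternative in (2) always holds for $\psi_*$ with large $K$, so $\psi_*$ is admissible. Assume therefore that $\psi_*(s)/s^n\to\infty$.

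Suppose that $\psi_*(\rho_k)/\Psi(\rho_k)\to\infty$ for some sequence $\rho_k\downarrow0$, $k\ge1$. Put
$$M_k=\psi_*(\rho_k),\qquad r_k=\varphi^{-1}(M_k),\qquad c_k=M_k/\rho_k^n=a_*(\tau(r_k)).$$
Then $c_k\to\infty$. So $\Gamma(r):=S(\tau(r),\infty)^{1/n'}$ decreases to $0$ as $r\downarrow0$. Choose $\delta_k>0$ such that $\Gamma(r)\le c_k^{-1/n}$ whenever $\varphi(r)\le\delta_k$. Passing to a subsequence, we may assume that
$$c_{k+1}\ge2c_k,\qquad M_{k+1}\le M_k/2,\qquad c_k^{-1/n}\log(\delta_k/M_{k+1})\ge\Gamma(r_k).$$
Define the gauge
$$\psi(s)=\tfrac12c_1s^n+\sum_{k\ge1}\min\{M_k,c_ks^n\}.$$
It satisfies $\psi(\rho_k)\ge\psi_*(\rho_k)$, so it is not $O(\Psi)$. We reach a contradiction by verifying (C2) with $K=12n$.

Let $M_{k+1}<\varphi(r)\le M_k$, and put $\theta=(M_{k+1}/c_k)^{1/n}$. For all $s$ we have $\psi(s)\le2c_ks^n+2M_{k+1}$. Hence $\psi(s)\le4c_ks^n$ for $s\ge\theta$. It follows that $H>\theta$ and $(H/\theta)^n\ge3\varphi(r)/M_{k+1}$.

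For $t\ge\tau(r)$ we have $a(t)\ge c_k$. So if the first alternative fails, then $\rho<\theta$, and
$$\int_\rho^H\psi^{-1/n}\ge\frac{c_k^{-1/n}}{2n}\log\frac{3\varphi(r)}{M_{k+1}}\ge\frac{\Gamma(r)}{2n}.$$
The last inequality follows from the choice of $\delta_k$ if $\varphi(r)\le\delta_k$, and from the choice of $M_{k+1}$ otherwise. Thus the second alternative holds.

**(b)** If $i_\infty(A)>n$, then $B^{-1}\asymp A^{-1}$ away from $0$. Hence
$$J(r)\asymp r\tau(r)=\big(\varphi(r)/a(\tau(r))\big)^{1/n}\le J_*(r).$$
Thus $\psi_*=O(\psi_{\rm CKK})$, and $\psi_{\rm CKK}$ is best by (a).

Conversely, let $a$ be nondecreasing, let $\varphi(r)=r^\alpha$ with $0<\alpha<n$, and suppose that $\psi_*=O(\psi_{\rm CKK})$. Then $J_*^{-1}\le CJ^{-1}$ for some $C\ge1$. So $J(r)\le J_*(Cr)\le Cr\tau(r)$. This says that $B^{-1}\le CA^{-1}$ near infinity. Hence $A$ and $B$ are equivalent there, and $i_\infty(A)>n$.

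In (c) and (d), write $L=\log(1/r)$. In both cases $\log\tau(r)\asymp L$, so
$$a(\tau(r))\asymp L^q,\qquad S(\tau(r),\infty)^{1/n'}\asymp L^{(n-1-q)/n}.\tag{15}$$

**(c)** Here $J_*(r)\asymp r^{\alpha/n}L^{-q/n}$, so $\psi_*(s)\asymp s^n\log^q(1/s)$. We verify (C2) for $\psi_*$.

For small $r$ we have $H\ge J_*(r)\ge r$. If the first alternative fails, then $\log^q(1/\rho)\ge cKL^q$. For large $K$ this forces $\rho\le r^2$. Therefore
$$\int_\rho^H\psi_*^{-1/n}\ge\int_{r^2}^r\psi_*^{-1/n}\ge cL^{(n-q)/n}.$$
By (15), the second alternative holds for small $r$. So $\psi_*$ is admissible, and it is best by (a).

**(d)** Here $\psi_{\rm CKK}(s)\asymp s^\sigma$ by [CKK, §3]. This gives admissibility for $\gamma\le0$.

Suppose that $\psi(s)\asymp s^\sigma\log^\gamma(1/s)$ is admissible. In (2), let $\rho\to0$ and then $t\to\infty$. Since $\sigma<n$, (15) gives
$$L^{(n-1-q)/n}\le C\int_0^H\psi^{-1/n}\le CH\psi(H)^{-1/n}.$$
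As $\psi(H)\asymp L^{-\nu}$, this rearranges to $\psi(H)\le CH^\sigma$. Letting $r\to0$ shows that $\gamma\le0$.

Finally, (15) gives $\psi_*(s)\asymp s^{n\nu/(\nu+q)}$, and this exponent is smaller than $\sigma$. Thus $\psi_*$ dominates $s^\sigma\log(1/s)$ and is not admissible. By (a), no best gauge exists. ∎
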